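\documentclass[prd,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\sK}{{\sf K}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\res}[1]{\Bigl\langle #1\Bigr\rangle}
\begin{document}

\title{Higher-Order Conformal Wave Equations in Rotating Black Hole Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformally coupled scalar equation is known to separate in every off-shell Kerr--NUT--AdS spacetime. It is the first member of the hierarchy of conformally invariant (GJMS) equations of order $2k$. We determine when the whole hierarchy inherits the hidden symmetries. In dimensions $d\ge5$ this happens for exactly two families of metric functions, and it suffices to test the fourth-order (Paneitz) equation. All the equations then separate. One family is Einstein. In odd dimensions the other is a conformal infinity of Kerr--NUT--AdS, on which we write every GJMS operator as a determinant of commuting second-order operators. In four dimensions we find all Carter metrics whose Paneitz operator has a hidden symmetry. They include two non-Einstein families, and exclude the Kerr--Newman and accelerating Pleba\'nski--Demia\'nski black holes.
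\end{abstract}

\maketitle

\section{Introduction}

Test field equations around rotating black holes separate far more often than the isometries would suggest. Carter found this for the Klein--Gordon equation in four dimensions \cite{Carter68}. His result was extended to the Kerr--NUT--AdS metrics \cite{CLP} of any dimension in \cite{FKK07}, and the commuting operators behind it were constructed in \cite{SK}. The common origin is the principal Killing--Yano tensor \cite{LRR}, and the list of separable fields now reaches spin two \cite{GSW}.

Gray, Holst, Kubiz\v n\'ak, Odak, P\^irvu and Perche \cite{Gray20} showed that the conformally coupled scalar equation separates for {\em arbitrary} metric functions, that is, off shell. Its symmetry operators were written covariantly in \cite{GHKY}, using the general theory of \cite{MRS}, and were recently applied to further conformal-to-Carter spacetimes \cite{OP}. The conformal wave operator is the case $k=1$ of the operators $\cP_{2k}=\Box^k+\dots$ of Graham, Jenne, Mason and Sparling (GJMS) \cite{GJMS}. The next one is the Paneitz operator \cite{Paneitz}, which governs the four-dimensional conformal anomaly action \cite{Riegert}. Much less is known for $k\ge2$. The symmetries are classified on conformally flat spaces \cite{EL,GS}. The operators factorize on Einstein spaces \cite{Gover} and on special products of them \cite{CM}. Symmetries of the Paneitz operator on Einstein spaces and in some examples were studied in \cite{Bach}.

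Our aim is to extend the result of \cite{Gray20} to the whole hierarchy, and to find exactly how far the extension goes. We separate all GJMS equations on a non-Einstein family of rotating spacetimes in every odd dimension. We then prove that no further examples exist for $d\ge5$, apart from Einstein metrics and a conformal image of them, and we give the richer classification for $d=4$. In particular, $k=1$ is the only order at which the hidden symmetries survive off shell.

Sec.~\ref{s2} introduces the spacetimes. Sec.~\ref{s3} states the theorem, separates the equations and derives a first obstruction. Sec.~\ref{s4} finds a second obstruction in a Weyl rescaled metric and completes the proof for $d\ge5$. Four dimensions are treated in Sec.~\ref{s5}, and Sec.~\ref{s6} is a summary.

\section{Kerr--NUT--AdS spacetimes}\label{s2}

Let $d=2n+\eps\ge4$ with $\eps\in\{0,1\}$. The off-shell metric is
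\be\label{g}
g=\sum_{\mu=1}^n\Bigl[\frac{U_\mu}{X_\mu}dx_\mu^2+\frac{X_\mu}{U_\mu}\Bigl(\sum_{j=0}^{n-1}A^{(j)}_\mu d\psi_j\Bigr)^2\Bigr]+\frac{\eps c}{A^{(n)}}\Bigl(\sum_{j=0}^nA^{(j)}d\psi_j\Bigr)^2 ,
\ee
with smooth functions $X_\mu(x_\mu)$ and a constant $c\neq0$. With $s_\mu=-x_\mu^2$, the remaining functions are defined by
\be
W(s)=\prod_\mu(s-s_\mu)=\sum_jA^{(j)}s^{n-j},\qquad W_\mu(s)=\frac{W(s)}{s-s_\mu}=\sum_jA^{(j)}_\mu s^{n-1-j},\qquad U_\mu=W_\mu(s_\mu).
\ee
We work locally. Each $x_\mu$ runs over a real or imaginary interval, with $x_\mu$, $X_\mu$, $U_\mu$ nonzero. Complex coefficients and momenta are allowed. We regard $X_\mu$ as a function of $x$ or of $s=-x^2$, as convenient, and put
\be
\hat X_\mu=X_\mu+\frac{\eps c}{x^2},\qquad f_\mu=x\pa_x\hat X_\mu-(1-\eps)\hat X_\mu,\qquad q_\mu=s\bigl[(d-2)\hat X_\mu-f_\mu\bigr].
\ee

We use the following fact from \cite{SK,Gray20}. Suppose that each operator $\cO_\mu$ involves only $x_\mu$, $\pa_{x_\mu}$ and the $\pa_{\psi_j}$. Then the operators
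\be\label{stackel}
\cO(\lambda)=\sum_\mu\frac{W_\mu(\lambda)}{U_\mu}\,\cO_\mu
\ee
commute for all $\lambda$. They have joint eigenfunctions $\prod_\mu Z_\mu(x_\mu)\prod_je^{i\omega_j\psi_j}$, obtained by solving $n$ ordinary differential equations. The result of \cite{Gray20} is that the conformal wave operator $\cY=\Box-\frac{d-2}{4(d-1)}R$ is the leading coefficient of such a family $\cK(\lambda)$, with
\be
\cK_\mu=x_\mu^{-\eps}\pa_\mu x_\mu^\eps X_\mu\pa_\mu+\frac1{X_\mu}\Bigl(\sum_{j=0}^{n-1+\eps}s_\mu^{n-1-j}\pa_{\psi_j}\Bigr)^2-\frac{\eps\,\pa_{\psi_n}^2}{c\,s_\mu}-\frac{d-2}{4(d-1)}r_\mu .
\ee
Here $r_\mu=-\hat X_\mu''-2\eps\hat X_\mu'/x_\mu$, with primes denoting $\pa_x$, and $R=\sum_\mu r_\mu/U_\mu$.

Symbols are formed by $\pa_a\to p_a$, and $\Psi_j$ is the momentum of $\psi_j$. The symbol of $\cK_\mu$ is written $K_{[\mu]}$, and that of $\cK(\lambda)$ is $K(\lambda)=\sum_jK_j\lambda^{n-1-j}$. The $K_j$ are the Killing tensors, and $K_0=H=g^{ab}p_ap_b$. Define
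\be
\Psi(s)=\sum_j\Psi_js^{n-1-j},\qquad C(s)=K(s)+\frac{\eps\Psi_n^2}{cs},\qquad\text{so that}\quad C(s_\mu)=X_\mu p_\mu^2+\frac{\Psi(s_\mu)^2}{X_\mu}.
\ee
On the null cone $H=0$, $s^\eps C$ is an arbitrary polynomial of degree at most $n-2+\eps$.

For functions $\varphi_1,\dots,\varphi_n$ and a rational function $Q$, write
\be
\langle\varphi\,Q\rangle=\sum_\nu\mathop{\rm Res}_{s=s_\nu}\varphi_\nu(s)Q(s).
\ee
This involves only finitely many derivatives of the $\varphi_\nu$. The Ricci tensor was computed in \cite{HHOY}, see also Eqs.~(A2)--(A3) of \cite{GHKY}. It has the eigenvalue $\langle f/[(s-s_\mu)W]\rangle$ on the $\mu$th 2-plane of \eqref{g}, and $\langle f/(sW)\rangle$ on the extra direction. The squared components of $p$ in these eigenspaces are the residues of $C/W$ at $s_\mu$ and at $0$. Hence
\be\label{ric}
R^{ab}p_ap_b=\langle fC/W^2\rangle .
\ee

Finally, put $y_\mu=1/x_\mu$, $\phi_j=\psi_{n-1+\eps-j}$ and $Y_\mu(y)=(-1)^{n-1}y^{2n}X_\mu(1/y)$. With bars denoting functions built from the $y_\mu$, substitution gives
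\be\label{inv}
\bar g\equiv\frac{g}{A^{(n)}}=\sum_\mu\Bigl[\frac{\bar U_\mu}{Y_\mu}dy_\mu^2+\frac{Y_\mu}{\bar U_\mu}\Bigl(\sum_{j=0}^{n-1}\bar A_\mu^{(j)}d\phi_{j+\eps}\Bigr)^2\Bigr]+\eps c\Bigl(\sum_{j=0}^n\bar A^{(j)}d\phi_j\Bigr)^2 .
\ee
In even dimensions this is again of the form \eqref{g}. The inversion replaces $C(s)$ by $-s^{n-2}C(1/s)$ on the null cone, so it preserves the span of $K_1,\dots,K_{n-1}$ there.

\section{Separability of conformal wave equations}\label{s3}

\subsection{Conformal operators}

The operator $\cP_{2k}$ exists for all $k\ge1$ if $d$ is odd, and for $k\le d/2$ if $d$ is even. It is equal to its formal transpose $\cP_{2k}^\dagger$. Under $g\to\Omega^2g$ it becomes $\Omega^{-d/2-k}\cP_{2k}\Omega^{d/2-k}$. We have $\cP_2=\cY$ and
\be\label{pan}
\cP_4=\Box^2+\nabla_a\bigl[4P^{ab}-(d-2)Jg^{ab}\bigr]\nabla_b+(d-4)\Bigl[\frac d4J^2-P_{ab}P^{ab}-\frac12\Box J\Bigr],
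\ee
where $J=R/[2(d-1)]$ and $P_{ab}=(R_{ab}-Jg_{ab})/(d-2)$. We need three known results, which hold in any signature.

(F1) On an Einstein space, $\cP_{2k}=\prod_{l=1}^k\bigl[\Box-\frac{(d+2l-2)(d-2l)}{4d(d-1)}R\bigr]$ \cite{Gover}.

(F2) Let $d$ be odd. Let $g_+=dr^2/r^2+r^2\bar g+\dots$ be a conformally compact Einstein metric, even in $1/r$. Try to solve $\Box_+\Phi=(k^2-d^2/4)\Phi$ by a series $\Phi=r^{k-d/2}(\Phi_0+O(r^{-2}))$. The obstruction at relative order $r^{-2k}$ is a nonzero constant times $\cP_{2k}[\bar g]\Phi_0$ \cite{GZ,FGbook}.

(F3) $\cP_{2k}$ is a linear combination of products ${\cal M}_{2i_1}\cdots{\cal M}_{2i_l}$, $\sum i_j=k$, of operators of order at most two. Here ${\cal M}_2=\cY$, and ${\cal M}_4=\cP_4-\cY^2$ has symbol $4P^{ab}p_ap_b$. The coefficient of $\cY^k$ is $1$, and that of $\cY^{j-1}{\cal M}_4\cY^{k-j-1}$ is $j(k-j)$ \cite{Juhl,FG}.

A {\em hidden symmetry} of $\cP_{2k}$ is a second-order operator ${\cal S}$ that commutes with the $\pa_{\psi_j}$, satisfies $\cP_{2k}{\cal S}={\cal S}'\cP_{2k}$ for some operator ${\cal S}'$, and has symbol
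\be
K+aH,\qquad K=\sum_{j=1}^{n-1}\kappa_jK_j\neq0 .
\ee
The $\kappa_j$ are constants and $a(x)$ is any function. We say that $\cP_{2k}$ {\em admits the tower} if every such $K$ occurs. These notions are conformally invariant, and they are weaker than the existence of commuting operators. By \cite{Gray20}, $\cP_2$ always admits the tower.

Consider the condition that, for some constants $(u,v)\neq0$ and one polynomial $F$,
\be\label{A}
uf_\mu+vq_\mu=s^\eps F(s)\quad\text{for all }\mu,\qquad\deg F\le n+1-\eps .
\ee
It is a first-order differential equation for each $X_\mu$, and leaves finitely many parameters.

\medskip\noindent{\bf Theorem.} {\em
(a) Let $d\ge5$ and $k\ge2$. If $\cP_{2k}$ admits the tower, then \eqref{A} holds.

(b) For $d\ge5$ the following are equivalent: $\cP_4$ admits the tower; every $\cP_{2k}$ admits the tower; the metric functions belong to one of the families
\be\label{EB}
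{\rm(E)}\quad\hat X_\mu=\sum_{j=0}^nc_jx^{2j}+b_\mu x^{1-\eps},\qquad\qquad{\rm(B)}\quad\hat X_\mu=\sum_{j=0}^nc_jx^{2j}+b_\mu x^{2n-1}.
\ee
In these cases each $\cP_{2k}$ is, in a suitable conformal frame, a polynomial in $d$ commuting operators with separated joint eigenfunctions.

(c) For $d=4$, $\cP_4$ has a hidden symmetry if and only if either \eqref{A} holds, or
\be\label{Q}
X_\mu=c_0+c_1x^2+c_2x^4+u_\mu x+v_\mu x^3\qquad\text{with}\quad u_1v_1\neq u_2v_2 .
\ee
In case \eqref{A} the equation $\cP_4\Phi=0$ is R-separable.}

\subsection{Separability}

We begin with the positive part of (b). Family (E) is Einstein \cite{CLP}. By (F1), $\cP_{2k}$ is a polynomial in $\cY$, and it commutes with $\cK(\lambda)$. In even dimensions the inversion \eqref{inv} maps (B) to (E).

It remains to treat (B) in odd dimensions. Here $Y_\mu=Y+(-1)^{n-1}b_\mu y$, where
\be
Y=-c\,t^{n+1}\sum_{l=0}^{n+1}\gamma_lt^{-l},\qquad t=-y^2,\qquad\gamma_0=1 .
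\ee
Let $g_+$ be the metric \eqref{g} in $d+1=2n+2$ dimensions, with coordinates $y_1,\dots,y_n,r,\phi_0,\dots,\phi_n$ and metric functions $Y_1,\dots,Y_n,Y(r)$. It belongs to (E), so it is Einstein. It is even in $r$, and for large $r$
\be
g_+=\frac{dr^2}{c\,r^2}+r^2\bar g+\dots ,
\ee
with $\bar g$ given by \eqref{inv}. Thus (F2) applies to $c\,g_+$, and the bulk equation is $\Box_+\Phi=m^2\Phi$ with $m^2=c(k^2-d^2/4)$.

Put $t=-r^2$, $t_\mu=-y_\mu^2$ and $\Lambda(t)=\sum_{j=0}^nt^{n-j}\pa_{\phi_j}$. Form the commuting family \eqref{stackel} in the variables $y_1,\dots,y_n$ from
\be
\cO_\mu=\pa_{y_\mu}Y_\mu\pa_{y_\mu}+\Lambda(t_\mu)^2/Y_\mu-m^2t_\mu^n .
\ee
The functions $U$ of the bulk metric are $(t_\mu-t)\bar U_\mu$ and $\bar W(t)$. Therefore
\be
\bar W(t)(\Box_+-m^2)=\pa_rY\pa_r-m^2t^n-\sum_{l\ge1}\cZ_l\,t^{n-l},\qquad\sum_{l\ge1}\cZ_l\,t^{n-l}\equiv\cO(t)-\frac{\Lambda(t)^2}{Y}.
\ee
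The $\cZ_l$ are commuting operators on the boundary, and $\cZ_1$ has the symbol of $\bar\Box$. Inserting $\Phi=r^{k-d/2}\sum_j\Phi_jt^{-j}$ gives $\sum_{j\le i}B_{ij}\Phi_j=0$, where
\be
B_{ii}=4c\,i(k-i),\qquad B_{ij}=\cZ_{i-j}-c\,\gamma_{i-j}\Bigl(k-\frac d2-2j\Bigr)\Bigl(k+\frac d2-2i\Bigr)\quad(j<i).
\ee
We set $B_{ij}=0$ for $j>i$, and $\gamma_l=0$ for $l>n+1$. The equations with $i<k$ determine $\Phi_1,\dots,\Phi_{k-1}$, and the equation with $i=k$ is the obstruction. Cramer's rule gives
\be\label{det}
\cP_{2k}[\bar g]=\det\bigl(B_{ij}\bigr)_{1\le i\le k,\ 0\le j\le k-1}\,.
\ee
The normalization is fixed by the leading term $\cZ_1^k$. For example, $\cP_4=B_{10}B_{21}-4cB_{20}$.

Hence $\cP_{2k}[\bar g]$ commutes with the $n$ coefficients of $\cO(t)$ and with the $n+1$ Killing vectors. A separated joint eigenfunction solves $\cP_{2k}\Phi=0$ exactly when its eigenvalues annihilate \eqref{det}. On the null cone the symbol of $\cO(t)$ is $-t^{n-2}C(1/t)$, so these operators supply the tower.

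\subsection{Symmetry operators}

We turn to necessary conditions. Write $\dot\varphi=\frac12\{H,\varphi\}$ and $\pa_K\varphi=\frac12\{K,\varphi\}$, where the Poisson bracket is the symbol of the commutator. By \eqref{ric}, on the null cone
\be
T\equiv P^{ab}p_ap_b=\frac{\langle fC/W^2\rangle}{d-2}.
\ee

\medskip\noindent{\bf Lemma 1.} {\em A hidden symmetry of $\cP_{2k}$, $k\ge2$, satisfies on the null cone}
\be\label{obs}
\pa_KT+a\dot T+2\dot aT+\tfrac12\dddot a=0 .
\ee

{\em Proof.} Let $\cF^m$ be the span of the operators ${\cal Q}\cY^i$ with ${\rm ord}\,{\cal Q}\le m-i$. Commuting with $\cY$ raises the order by at most one, so $\cF^l\cF^m\subset\cF^{l+m}$. Division by $\cY$ writes each operator uniquely as $\sum_i{\cal Q}_i\cY^i$, with ${\cal Q}_i$ at most linear in $\pa_{x_1}$. The graded ring therefore consists of polynomials in the class $\delta$ of $\cY$. Their coefficients are polynomials in $p$ modulo $H$, and $\delta\varphi-\varphi\delta=2\dot\varphi$. By (F3) and $\sum_jj(k-j)=(k^3-k)/6$, the class of $\cP_{2k}\in\cF^k$ is
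\be
L=\delta^k+\tfrac23(k^3-k)\,T\delta^{k-2}+\text{lower powers of }\delta .
\ee
Let $\cK$ be the member of the family $\cK(\lambda)$ with symbol $K$. Then ${\cal S}-\cK\in\cF^1$ has class $a\delta+b$, with $b$ linear in $p$. Since $\cK$ commutes with $\cY$, the commutator $[\cP_{2k},\cK]\in\cF^{k+1}$ has class $-2\pa_KL$. Now $({\cal S}'-\cK)\cP_{2k}=[\cP_{2k},\cK]+\cP_{2k}({\cal S}-\cK)$, and $L$ is monic. So ${\cal S}'-\cK\in\cF^1$, and for some $b'$
\be
L(a\delta+b)-2\pa_KL-(a\delta+b')L=0 .
\ee
The coefficients of $\delta^k$ and $\delta^{k-1}$ give $b'=b+2k\dot a$ and $\dot b=-(k-1)\ddot a$. The coefficient of $\delta^{k-2}$ is then $-\frac43(k^3-k)$ times the left side of \eqref{obs}. $\blacksquare$

\medskip
The last step is the classical transformation law of an ordinary differential operator \cite{DIZ}, applied along null geodesics. To solve \eqref{obs} we borrow the calculus of Dubrovin's equations from finite-gap theory \cite{DMN}. The geodesic equations read
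\be
(U_\mu\dot s_\mu)^2=G_\mu(s_\mu),\qquad G_\mu=\Pi-4s\hat X_\mu C,\qquad\Pi=4s\Psi^2-4\eps cC ,
\ee
and $\Pi$ is a polynomial of degree less than $2n$ with conserved coefficients. Differentiating $W(s_\mu)=0$ twice shows that $\dot W^2-2W\ddot W$ agrees with $G_\mu$ to first order at $s_\mu$. Partial fractions then give
\be\label{dub}
\dot W(\lambda)^2-2W(\lambda)\ddot W(\lambda)=\Pi(\lambda)-4W(\lambda)^2\res{\frac{s\hat XC}{(\lambda-s)W^2}}.
\ee
At $\lambda=0$, with $\sigma=x_1\cdots x_n$ and $W(0)=\sigma^2$, this becomes
\be\label{sig}
\ddot\sigma=-\frac{\Pi(0)}{4\sigma^3}-\sigma\langle\hat XC/W^2\rangle,\qquad\Pi(0)=\eps\bigl(8\Psi_{n-1}\Psi_n-4cK(0)\bigr).
\ee
Next, $\pa_{K(\lambda)}s_\mu=W_\mu(\lambda)\dot s_\mu$. With $\Xi=2W(s)^{-2}\sum_\mu W_\mu(\lambda)\dot s_\mu/(s-s_\mu)$ we obtain
\be\label{three}
\pa_{K(\lambda)}W(s)^{-2}=\Xi,\qquad W(\lambda)\bigl(W(s)^{-2}\bigr)^{\textstyle\cdot}+2\dot W(\lambda)W(s)^{-2}=(\lambda-s)\Xi,\qquad\dddot W(\lambda)=2\langle s\hat XC\,\Xi\rangle .
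\ee
The first two identities are direct. The third follows from the second by differentiating \eqref{dub}.

\medskip\noindent{\bf Lemma 2.} {\em Every solution of \eqref{obs} has the form $a=\alpha[W(\lambda)]+\beta\sigma$. Here $\alpha$ is a linear functional on polynomials in $\lambda$, and $\beta$ is a constant which vanishes for odd $d$.}

{\em Proof.} On the invariant set $C\equiv0$ we have $T=0$, so $\dddot a=0$. There $\dot x_\mu=\pm i\Psi(s_\mu)/U_\mu$, with independent signs and an arbitrary polynomial $\Psi$ of degree less than $n$. Absorb the factor $i$ into $\Psi$ and the signs into the $x_\mu$, and let $M(\zeta)=\prod_\mu(\zeta-x_\mu)$. Then
\be
\dot M(\zeta)M(-\zeta)-M(\zeta)\dot M(-\zeta)=2\zeta\Psi(-\zeta^2),
\ee
because both sides have degree less than $2n$ and agree at the points $\pm x_\mu$. Differentiating gives $\ddot M(x_\mu)=0$ for all $\mu$, so $\ddot M=0$. The coefficients of $M$ thus move along straight lines, with arbitrary initial velocity. Hence $a$ is a quadratic polynomial in the elementary symmetric functions of $\pm x_1,\dots,\pm x_n$, for every choice of signs. So $a$ has degree at most two in each $x_\mu$, and is invariant under permutations and under pairs of sign changes. Such polynomials are spanned by the $A^{(j)}$ and $\sigma$.

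By \eqref{sig} and \eqref{three}, Eq.~\eqref{obs} is now linear in the $\dot s_\mu$, with coefficients polynomial in $K_j$ and $\Psi_j$. The reflections $p_\mu\to-p_\mu$ show that each coefficient vanishes separately. For odd $d$ the product $\Psi_{n-1}\Psi_n$ occurs only in $\beta\,\Pi(0)(\sigma^{-3})^{\textstyle\cdot}$, so $\beta=0$. $\blacksquare$

\medskip
Write $K=\kappa[K(\lambda)]$ with another linear functional $\kappa$, and define
\be
e_\mu=\kappa[W_\mu]+\alpha[\lambda W_\mu],\qquad h_\mu=\alpha[W_\mu].
\ee
These are symmetric functions of the $s_\nu$, $\nu\ne\mu$, affine in each. If both vanish, then $K$ is a multiple of $H$, which is excluded. For $\beta=0$ the symbol of ${\cal S}$ is $\sum_\mu(e_\mu-s_\mu h_\mu)K_{[\mu]}/U_\mu$. Inserting \eqref{three} into \eqref{obs}, the coefficient of $\dot s_\mu$ gives
\be\label{cond}
\res{\frac{C\,(e_\mu f+h_\mu q)}{(s-s_\mu)W^2}}=0\qquad\text{for all $\mu$ and all admissible }C .
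\ee

\medskip\noindent{\bf Lemma 3.} {\em If \eqref{cond} holds with $(e_\mu,h_\mu)\not\equiv0$, then \eqref{A} holds. Unless all $\hat X_\mu$ equal one polynomial in $s$ of degree at most $n$, the ratio $u:v$ is unique and $(e_\mu,h_\mu)=(u,v)\,w[W_\mu]$ for a linear functional $w$.}

{\em Proof.} Fix $\mu$, an index $\rho\neq\mu$, and the values of $s_\nu$ for $\nu\ne\mu$. Put $\varphi=(e_\mu f+h_\mu q)/s^\eps$ and $Q=(s-s_\rho)W_\mu$, and choose $s^\eps C=W_\mu/(s-s_\rho)$. Then \eqref{cond} says that the second $s_\mu$-derivative of
\be
\res{\frac{\varphi}{(s-s_\mu)Q}}=\frac{\varphi_\mu(s_\mu)-I(s_\mu)}{Q(s_\mu)}
\ee
vanishes, where $I$ is the Hermite interpolant of $\varphi$ at the zeros of $Q$. So $\varphi_\mu$ is a polynomial of degree at most $n+1$, and it agrees with $\varphi_\rho$ to first order at $s_\rho$. For odd $d$, the choice $sC=W_\mu$ lowers the degree to $n$.

If the ratio $e_\mu:h_\mu$ is a constant $u:v$, varying $s_\rho$ gives \eqref{A}. Otherwise $f_\mu/s^\eps$ and $q_\mu/s^\eps$ are separately polynomials of degree at most $n+1-\eps$. Put $\Delta f=f_\mu-f_\rho$ and $\Delta q=q_\mu-q_\rho$. Then $e_\mu\Delta f+h_\mu\Delta q$ has a double zero at $s=s_\rho$. Differentiating with respect to $s_\rho$ shows that $(\pa_\rho e_\mu)\Delta f+(\pa_\rho h_\mu)\Delta q$ also vanishes there. By symmetry the ratio depends on $s_\rho$, so $\Delta f=\Delta q=0$.

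In this last case, and also if \eqref{A} holds for two different ratios, $f$ and $q$ are common polynomials of degree at most $n+1$. Then $(d-2)s\hat X=q+sf$ makes $\hat X$ a common Laurent polynomial. It has no pole because $f$ has none, and its degree is at most $n$ because $\deg q\le n+1$. $\blacksquare$

\medskip
For $d\ge5$, either $d$ is odd or the tower contains two independent tensors. In both cases some hidden symmetry has $\beta=0$. This proves part (a).

\section{Separability in Weyl rescaled metrics}\label{s4}

Assume \eqref{A}. We now take $k=2$ and pass to the metric
\be
\tilde g=g/\omega,\qquad\omega=\prod_\mu(u-vs_\mu).
\ee
Apply \eqref{stackel} to the operators $(u-vs_\mu)\cK_\mu$ and conjugate by $\omega^{(d-2)/4}$. This gives a commuting family that contains $\tilde\cY$. Its members are symmetric with respect to the volume of $\tilde g$. Their symbols
\be\label{symw}
\sum_\mu w[W_\mu](u-vs_\mu)K_{[\mu]}/U_\mu
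\ee
are Killing tensors of $\tilde g$, and they include the symbols found in Lemma~3.

On the null cone, $\tilde P^{ab}p_ap_b=\omega^2\bigl[T+(\sqrt\omega)^{\textstyle\cdot\cdot}/\sqrt\omega\bigr]$. Using \eqref{dub} and \eqref{A} and summing the residues, we find
\be\label{Tt}
\tilde P^{ab}p_ap_b=\frac{\Gamma K_1}{d-2}\quad\text{if }(u,v)=(1,0),\qquad\quad\tilde P^{ab}p_ap_b=\frac{\lambda^\eps F(\lambda)C(\lambda)}{d-2}-\frac{\Pi(\lambda)}4\quad\text{if }(u,v)=(\lambda,1),
\ee
where $\Gamma$ is the coefficient of $s^{n+1}$ in $f$. The case $\lambda=0$ with $d$ odd is exactly family (B), and we set it aside. In the other cases \eqref{Tt} is the restriction of a Killing tensor $\sK$ of $\tilde g$, namely
\be\label{sK}
\sK=\frac{\Gamma K_1}{d-2}\qquad\text{or}\qquad\sK=c_\lambda\bigl[C(\lambda)-W'(\lambda)H\bigr]-\lambda\Psi(\lambda)^2,\qquad c_\lambda=\frac{\lambda^\eps F(\lambda)}{d-2}+\eps c .
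\ee
Indeed, $K(\lambda)-W'(\lambda)H$ is \eqref{symw} with $w[W_\mu]=-W_\mu'(\lambda)$. After adding a constant multiple of $\tilde g$ to $\sK$, the contracted Bianchi identity gives
\be\label{AB}
\tilde P^{ab}=\sK^{ab}+\frac{3\tilde J}{d+2}\,\tilde g^{ab},\qquad\tilde J=-\frac{d+2}{2(d-1)}\,{\rm tr}\,\sK .
\ee
For $v=0$ the trace is $-\Gamma z$ up to a constant, where $z=\sum_\mu s_\mu$. For $v=1$ it is, up to a constant,
\be\label{tr}
{\rm tr}\,\sK=-(d-2)c_\lambda\frac{W'(\lambda)}{W(\lambda)}-\lambda W(\lambda)\Bigl[\sum_\mu\frac{X_\mu}{(\lambda-s_\mu)^2U_\mu}+\frac{\eps c}{\lambda^2W(0)}\Bigr].
\ee
Partial fractions show in both cases that $\tilde J=\omega\sum_\mu j_\mu(x_\mu)/U_\mu$. Adding a multiple of $j_\mu$ to each $\cK_\mu$, we can therefore arrange that the commuting family contains
\be
{\cal D}=\tilde\Box-\vartheta\tilde J,\qquad\vartheta=\frac{d^2-16}{2(d+2)},
\ee
in place of $\tilde\cY$. After adjoining the Killing vectors, it also contains a symmetric operator $\cN=\tilde\nabla_a\sK^{ab}\tilde\nabla_b+\cN(1)$. Substituting \eqref{AB} into \eqref{pan} gives
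\be\label{V}
\tilde\cP_4={\cal D}^2+4\cN+V,\qquad V=(d-4)\Bigl[\frac{\tilde\Box\tilde J}{d+2}+\frac d4\tilde J^2-\tilde P_{ab}\tilde P^{ab}\Bigr]-\vartheta^2\tilde J^2-4\cN(1).
\ee

\medskip\noindent{\bf Lemma 4.} {\em If $\tilde\cP_4$ has a hidden symmetry with symbol \eqref{symw}, then $V$ is constant.}

{\em Proof.} The symbol Poisson commutes with that of $\tilde\cP_4$. Comparing terms of orders six and five shows that ${\cal S}'={\cal S}+\chi$ for a function $\chi$. Adding the relation $\tilde\cP_4{\cal S}=({\cal S}+\chi)\tilde\cP_4$ to its transpose shows that the symmetric operator $\frac12({\cal S}+{\cal S}^\dagger+\chi)$ commutes with $\tilde\cP_4$. It equals ${\cal S}_0+\chi_0$, with ${\cal S}_0$ in the commuting family and $\chi_0$ a function. So $[\tilde\cP_4,\chi_0]+[V,{\cal S}_0]=0$. The third-order part makes $\chi_0$ constant. The first-order part then gives $w[W_\mu](u-vs_\mu)\pa_\mu V=0$ for all $\mu$. $\blacksquare$

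\medskip
Now let $d\ge5$ and suppose that $\cP_4$ admits the tower. A common polynomial $\hat X$ of degree at most $n$ belongs to (E). Otherwise Lemma~3 leads to three cases. In each, \eqref{A} continues the $X_\mu$ analytically, and the identity $V={\rm const}$ continues with them in each variable separately.

{\em The case $v=0$.} The solution of \eqref{A} is (E) plus the term $\Gamma s^{n+1}/(d+1)$. Up to constants, $J=\frac{d+2}{2(d-1)}\Gamma z$. The eigenvalues of $P_{ab}$ are, again up to a constant, $\Gamma(s_\mu+\theta z)/(d-2)$ and, for odd $d$, $\Gamma\theta z/(d-2)$, where $\theta=\frac{d-4}{2(d-1)}$. Let $s_1\to\infty$ with the other variables fixed. Then
\be
\Box z=-2\sum_\mu\frac{x_\mu X_\mu'+(1+\eps)X_\mu}{U_\mu}\sim-\frac{2(d+3)}{d+1}\Gamma s_1^2 .
\ee
The term $\cN(1)$ is a combination of $J$ and $\sum_\mu A^{(1)}_\mu r_\mu/U_\mu$, so it is $O(s_1)$. Hence
\be
\lim\frac{V}{s_1^2}=(d-4)\Gamma^2\Bigl[-\frac{d+3}{d^2-1}+\frac{5d+16}{4(d-1)^2}-\frac{2+4\theta+d\theta^2}{(d-2)^2}\Bigr]=\frac{3(d-3)(d-4)\Gamma^2}{(d+1)(d-1)^2(d-2)} .
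\ee
Lemma~4 forces $\Gamma=0$, which is family (E).

{\em The case $u=0$.} For odd $d$ this is (B). For even $d$ the solution of \eqref{A} is (B) plus a common multiple of $x^{-2}$. The inversion \eqref{inv} turns it into the previous case, so the extra term vanishes.

{\em The case $uv\ne0$.} Eq.~\eqref{A} reads
\be\label{ode}
2s(\lambda-s)\pa_s\hat X_\mu-\bigl[(1-\eps)\lambda-(2n-1)s\bigr]\hat X_\mu=s^\eps F ,
\ee
with regular singular points $0$, $\lambda$, $\infty$. Continue $X_1$ along any path, and let $s_1\to s_2$ at a generic point. By \eqref{tr}, $\tilde J$ has a simple pole whose residue is a nonzero multiple of $X_1-X_2$. The second-order part of $\tilde\Box$ is $-4\omega\sum_\mu(s_\mu X_\mu/U_\mu)\pa_{s_\mu}^2$, and its first-order part has at most simple poles. So the coefficient of $(s_1-s_2)^{-4}$ in $\tilde\Box\tilde J$ is a nonzero multiple of $(X_1-X_2)^2$. The other terms of $V$ have at most double poles. Thus every branch of $X_1$ equals $X_2$, and likewise for the other pairs.

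The common function $\hat X$ is therefore single valued, and so rational. A pole of order $m$ at $0$ or at $\lambda$ would survive on the left of \eqref{ode}, with a coefficient proportional to $2m+1-\eps$ or $2m+d-2$. A leading term $s^m$ would give $(2n-1-2m)s^{m+1}$. So $\hat X$ is a polynomial of degree at most $n$, a case already treated. This completes the proof of (b).

\medskip
Formula \eqref{det} is not an instance of (F1) in another Killing-invariant frame. Take (B) with $d$ odd and some $b_\mu\neq0$, and suppose that $g/\rho(x)^2$ were Einstein. Then $\ddot\rho+T\rho=0$, so $a=\rho^2$ solves \eqref{obs} with $K=0$. Lemma~3 gives $e_\mu=0$, that is, $a\propto W(0)$. But \eqref{Tt} at $\lambda=0$ contains the term $-2\Psi_{n-1}\Psi_n$, so this frame is not Einstein.

\section{Four-dimensional spacetimes}\label{s5}

\subsection{Carter's spacetime}

Let $d=4$, $x=x_1$, $y=x_2$ and $\Sigma=s_1-s_2=y^2-x^2$. A hidden symmetry with $\beta=0$ requires \eqref{A}. Conversely, assume \eqref{A}. Then $\vartheta=0$, and \eqref{V} reduces to
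\be\label{P4}
\tilde\cP_4=\tilde\Box^2+4\tilde\nabla_a\sK^{ab}\tilde\nabla_b .
\ee
The two terms commute by Carter's criterion \cite{Carter77}, since the Killing tensor $\sK$ commutes with the Ricci tensor as a matrix. So $\cN(1)$ is constant, and $\tilde\cP_4$ is a polynomial in the commuting family. This gives both a hidden symmetry and R-separability. Explicitly, \eqref{A} means
\be
X_\mu=c_0+c_1x^2+c_2x^4+b_\mu x(u+vx^2)+\gamma\,\Theta(x),
\ee
where $\Theta=x^6$ for $v=0$, $\Theta=x^{-2}$ for $u=0$, and $\Theta=x(u+vx^2)\arctan(\sqrt{v/u}\,x)$ otherwise. The condition \eqref{AB} on $\tilde g$ defines one of A.~Gray's Einstein-like classes \cite{AGray}. It is also the vacuum equation of conformal Killing gravity \cite{Harada}.

Now let $\beta\neq0$. By \eqref{sig}, the function $e_\mu f+h_\mu q$ in \eqref{cond} is replaced by
\be
\varphi=e_\mu f+h_\mu q+\frac{\beta\sigma}{2s_\mu}\Bigl[(s+s_\mu)f-\frac12(s+3s_\mu)X\Bigr].
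\ee
For $\mu=1$ the condition is
\be\label{I}
\bigl[\tfrac12\Sigma^2\pa_s^2\varphi_1-2\Sigma\,\pa_s\varphi_1+3\varphi_1\bigr]_{s=s_1}=\bigl[\Sigma\,\pa_s\varphi_2+3\varphi_2\bigr]_{s=s_2}.
\ee
The left side is a polynomial in $y$. With $E=x\pa_x$, its part odd in $y$ is
\be\label{odd}
\frac{\beta y}{8x}\Bigl[\frac{y^4}{x^2}E(E-1)^2-2y^2(E-2)(E^2-4E-3)+x^2(E-3)^2(E-4)\Bigr]X_1 .
\ee
The right side of \eqref{I} is a combination of $x^{-1},1,\dots,x^3$ with coefficients depending on $y$. So $E(E-1)^2X_1$ is a combination of $x^2,\dots,x^6$, and $(E-3)^2(E-4)X_1$ is a combination of $x^{-2},\dots,x^2$. Together these force $X_1$ to be a quartic polynomial. The same holds for $X_2$.

A common even quartic drops out of \eqref{I}, because $\varphi$ is then one cubic polynomial in $s$. Subtract the even part of $X_2$ from both functions. The terms of \eqref{I} odd in both $x$ and $y$ are then \eqref{odd} applied to the remaining even part of $X_1$, which must therefore vanish. So the $X_\mu$ have the form shown in \eqref{Q}, as yet without the inequality.

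Write $(e_1,h_1)=(e,h)=(e^0+e^1s_2,\,h^0+h^1s_2)$. Evaluating \eqref{I} on the odd parts gives
\be
(x^4+6x^2y^2+y^4)\bigl[2(ev_1-hu_1)+\beta(u_2+v_2s_2)\bigr]=4xy(x^2+y^2)\bigl[2(ev_2-hu_2)+\beta(u_1+v_1s_2)\bigr].
\ee
By parity both brackets vanish, and $\mu=2$ gives the same conditions. Put
\be
D=u_1v_2-u_2v_1,\qquad B=u_2v_2-u_1v_1 .
\ee
If $D=0$, then \eqref{A} holds. If $D\neq0$, the solution is unique up to scale:
\be
(e^0,e^1,h^0,h^1,\beta)=(u_2^2-u_1^2,\ B,\ B,\ v_2^2-v_1^2,\ 2D).
\ee
In terms of the symbol of ${\cal S}$ this is
\be\label{Ka}
K=-2BK_1,\qquad a=u_2^2-u_1^2+2Dxy+B(x^2+y^2)+(v_1^2-v_2^2)x^2y^2 .
\ee
A hidden symmetry needs $B\neq0$. This proves the necessity in (c).

\subsection{Pleba\'nski--Demia\'nski class}

The quartics \eqref{Q} are of Pleba\'nski--Demia\'nski form \cite{PD}, with the odd coefficients left free. In Riemannian signature they are conformal to the extremal ambitoric K\"ahler metrics of \cite{ACG}. The following lemma completes the proof of (c).

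\medskip\noindent{\bf Lemma 5.} {\em For quartics with a common even part, and with $K$, $a$ given by \eqref{Ka}, the operator}
\be\label{S}
{\cal S}=\nabla_bK^{bc}\nabla_c+a\,\Box-(\nabla^ba)\nabla_b
\ee
{\em satisfies $\cP_4{\cal S}={\cal S}^\dagger\cP_4$.}

{\em Proof.} The operator ${\cal R}=\cP_4{\cal S}-{\cal S}^\dagger\cP_4$ is antisymmetric, so its order is odd. Its fifth-order symbol is $\{H^2,K+aH\}-4\dot aH^2=0$, so the order is at most three. By the computation in Lemma~1, its third-order symbol equals $-8$ times the left side of \eqref{obs} modulo $H$. This symbol is therefore $H$ times a vector field. By invariance under $\psi\to-\psi$, that vector field has only $x$ and $y$ components. The same applies to the symbol of ${\cal R}$ if its order is one. So it suffices to show that the restriction ${\cal R}_0$ of ${\cal R}$ to functions of $x,y$ vanishes.

The coefficients of ${\cal R}_0$ are homogeneous polynomials of degree five in the seven parameters $c_j,u_\mu,v_\mu$. We claim that they vanish on the quadrics $B=0$ and $D=0$. Suppose that an operator ${\cal S}_1$ has the same symbol as ${\cal S}$, annihilates constants, and satisfies $\cP_4{\cal S}_1={\cal S}_1^\dagger\cP_4$. Then ${\cal S}-{\cal S}_1$ is a vector field, and the fifth-order symbol of ${\cal R}$ shows that it is zero. For the last property it is enough that ${\cal S}_1$ be symmetric in some conformal frame and commute with the Paneitz operator there.

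At a generic point of $B=0$ we have $(v_1,v_2)=-\varrho(u_2,u_1)$ and $a=(u_2^2-u_1^2)(1+\varrho xy)^2$. The metric $g/(1+\varrho xy)^2$ is Einstein \cite{PD}. By (F1), a multiple of its wave operator serves as ${\cal S}_1$. At a generic point of $D=0$ we have $\beta=0$, the symbol is of the form \eqref{symw}, and $c_\lambda\ne0$ in \eqref{sK}. By \eqref{P4}, a combination of $\tilde\Box$, $\tilde\nabla_b\sK^{bc}\tilde\nabla_c$ and the square of a Killing vector serves as ${\cal S}_1$. This proves the claim. Since $B$ and $D$ are irreducible and coprime, ${\cal R}_0=BD\,{\cal R}_1$, with ${\cal R}_1$ linear in the parameters.

Now ${\cal R}_0$ lies in the algebra generated by ${\cal A}_\mu=\pa_\mu X_\mu\pa_\mu$, ${\cal B}_\mu=X_\mu\pa_\mu$, and functions polynomial in the parameters. We have $[{\cal A}_\mu,{\cal B}_\mu]=X_\mu'{\cal A}_\mu$ and ${\cal B}_\mu^2=X_\mu{\cal A}_\mu$. So every element is a combination of ordered monomials, and its principal symbol is a polynomial in $X_\mu p_\mu^2$ and $X_\mu p_\mu$. Each coefficient of a third-order symbol is then divisible by a product of two of the linear forms $X_1(x)$, $X_2(y)$. These are coprime to $BD$, so ${\cal R}_1$ has no third-order part.

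For the same reason, the first-order part of ${\cal R}_1$ is a vector field $\nu_1X_1\pa_x+\nu_2X_2\pa_y$, with $\nu_\mu$ independent of the parameters. Since $\cP_4$ and ${\cal S}$ annihilate constants, so does ${\cal R}_1$. Antisymmetry then gives $\pa_x(\Sigma\nu_1X_1)+\pa_y(\Sigma\nu_2X_2)=0$. At a given point, $X_1,X_1',X_2,X_2'$ are independent linear forms in the parameters. Hence $\nu_1=\nu_2=0$. $\blacksquare$

\medskip
For the Lorentzian form, put $x_1=p$, $x_2=ir$, $X_1=-\Delta_p$ and $X_2=-\Delta_r$, with
\be
\Delta_r=\kappa_0-2mr+\kappa_1r^2-2N'r^3-\kappa_2r^4,\qquad\Delta_p=\kappa_0+2Np-\kappa_1p^2+2m'p^3-\kappa_2p^4 .
\ee
Then $B=4(mN'-Nm')$, and \eqref{S} is a hidden symmetry whenever $mN'\neq Nm'$. The accelerating vacuum black holes have $m'=m$ and $N'=N$. For them $B=0$ and $D=-4i(m^2+N^2)$, so there is no hidden symmetry unless $m=N=0$. Electric or magnetic charge makes the even parts of $X_1$ and $X_2$ differ, which violates both \eqref{A} and \eqref{Q}. So the Paneitz operator has no hidden symmetry on the Kerr--Newman spacetime, although the conformal wave equation separates there.

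\section{Summary}\label{s6}

We have extended the separability of the conformally coupled scalar \cite{Gray20} to conformally invariant equations of every order, and found the limits of this extension. For $d\ge5$ the whole GJMS hierarchy admits the Killing tower exactly on the two families \eqref{EB}. On the non-Einstein family in odd dimensions, the operators are the determinants \eqref{det}. For $d=4$, where the hierarchy ends with the Paneitz operator, the metrics with a hidden symmetry are exactly those obeying \eqref{A} or \eqref{Q}.

All statements are local, and concern second-order symmetries that commute with the Killing vectors. Two questions remain open. For a single operator $\cP_{2k}$ with $k\ge3$ we have proved the necessary condition \eqref{A}, but have not shown that it must reduce to \eqref{EB}. For the family \eqref{Q} we have constructed the symmetry operator, but not multiplicatively separated solutions.

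\begin{thebibliography}{99}
\bibitem{Carter68} B.~Carter, Commun. Math. Phys. {\bf 10}, 280 (1968).
\bibitem{CLP} W.~Chen, H.~L\"u and C.~N.~Pope, Class. Quantum Grav. {\bf 23}, 5323 (2006).
\bibitem{FKK07} V.~P.~Frolov, P.~Krtou\v s and D.~Kubiz\v n\'ak, arXiv:hep-th/0611245.
\bibitem{SK} A.~Sergyeyev and P.~Krtou\v s, arXiv:0711.4623.
\bibitem{LRR} V.~P.~Frolov, P.~Krtou\v s and D.~Kubiz\v n\'ak, Living Rev. Relativ. {\bf 20}, 6 (2017).
\bibitem{GSW} F.~Gray, V.~Skoup\'y and V.~Witzany, arXiv:2612.02213.
\bibitem{Gray20} F.~Gray, I.~Holst, D.~Kubiz\v n\'ak, G.~Odak, D.~M.~P\^irvu and T.~R.~Perche, arXiv:2002.05221.
\bibitem{GHKY} F.~Gray, T.~Houri, D.~Kubiz\v n\'ak and Y.~Yasui, arXiv:2101.06700.
\bibitem{MRS} J.-P.~Michel, F.~Radoux and J.~\v Silhan, SIGMA {\bf 10}, 016 (2014).
\bibitem{OP} {\em Hidden symmetries and separability structures of Ovcharenko--Podolsk\'y and conformal-to-Carter spacetimes}, arXiv:2511.21538.
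\bibitem{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and G.~A.~J.~Sparling, J. London Math. Soc. {\bf 46}, 557 (1992).
\bibitem{Paneitz} S.~M.~Paneitz, SIGMA {\bf 4}, 036 (2008).
\bibitem{Riegert} R.~J.~Riegert, Phys. Lett. B {\bf 134}, 56 (1984).
\bibitem{EL} M.~Eastwood and T.~Leistner, arXiv:math/0610610.
\bibitem{GS} A.~R.~Gover and J.~\v Silhan, J. Math. Phys. {\bf 53}, 032301 (2012).
\bibitem{Gover} A.~R.~Gover, Math. Ann. {\bf 336}, 311 (2006).
\bibitem{CM} J.~S.~Case and A.~Malchiodi, arXiv:2310.12013.
\bibitem{Bach} J.~Bachrachas, arXiv:1504.03950.
\bibitem{HHOY} N.~Hamamoto, T.~Houri, T.~Oota and Y.~Yasui, J. Phys. A {\bf 40}, F177 (2007).
\bibitem{GZ} C.~R.~Graham and M.~Zworski, arXiv:math/0109089, Sec.~4.
\bibitem{FGbook} C.~Fefferman and C.~R.~Graham, {\em The Ambient Metric} (Princeton University Press, 2012), Chap.~4.
\bibitem{Juhl} A.~Juhl, arXiv:1108.0273.
\bibitem{FG} C.~Fefferman and C.~R.~Graham, arXiv:1203.0360, Theorem~1.1.
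\bibitem{DIZ} P.~Di~Francesco, C.~Itzykson and J.-B.~Zuber, Commun. Math. Phys. {\bf 140}, 543 (1991).
\bibitem{DMN} B.~A.~Dubrovin, V.~B.~Matveev and S.~P.~Novikov, Russ. Math. Surv. {\bf 31}, 59 (1976).
\bibitem{Carter77} B.~Carter, Phys. Rev. D {\bf 16}, 3395 (1977).
\bibitem{AGray} A.~Gray, Geom. Dedicata {\bf 7}, 259 (1978).
\bibitem{Harada} J.~Harada, Phys. Rev. D {\bf 108}, 044031 (2023).
\bibitem{PD} J.~F.~Pleba\'nski and M.~Demia\'nski, Ann. Phys. {\bf 98}, 98 (1976).
\bibitem{ACG} V.~Apostolov, D.~M.~J.~Calderbank and P.~Gauduchon, J. Reine Angew. Math. {\bf 721}, 109 (2016).
\end{thebibliography}

\end{document}
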